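\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ok}{\bar k}
\newcommand{\oK}{\bar K}

\title{The Brauer group of tori via Tsen's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of Demeio's theorem that, in characteristic $0$, Galois-invariant geometric Brauer classes on a torus descend to the ground field if the torus is quasi-trivial or the field is local or global. The obstruction to descent is detected on tori of dimension at most one, where it vanishes by Tsen's theorem.
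\end{abstract}

\section{Introduction}\label{Sec1}

Let $T$ be a torus over a field $k$ of characteristic $0$, and let $\Br T=H^2_{\text{\'et}}(T,\G_m)$ be its \emph{Brauer group}. Extension of scalars to an algebraic closure gives a homomorphism
\[
\Br T\longrightarrow(\Br T_{\ok})^{\Gamma_k},
\]
whose image is called the \emph{transcendental Brauer group} $\Br_{tr}T$. The kernel is described in \cite[Section 9.1]{CTS21}. The purpose of this note is to give a simple proof of the following result on the image.

\begin{theorem}[{Demeio \cite[Theorem 1.1]{Dem}}]\label{Thm1}
Let $T$ be a torus over a field $k$ of characteristic $0$. Suppose that
\begin{enumerate}
\item[\rm(i)] $T$ is quasi-trivial, or
\item[\rm(ii)] $k$ is local or global.
\end{enumerate}
Then $\Br_{tr}T=(\Br T_{\ok})^{\Gamma_k}$.
\end{theorem}

We know of two earlier proofs. Demeio obtains (i) from explicit corestrictions of symbols, which he shows to be unramified by a residue computation. He reduces (ii) to $k=\R$, passes to the cohomology of the fundamental group, and applies results of Charlap--Vasquez and Sah on characteristic classes of lattices. Petrov and Skorobogatov \cite[Section 4]{PS} deduce the theorem from a formula, valid for every torus, for the Hochschild--Serre differential that obstructs descent. They obtain this formula by reducing to finite coefficients, using that tori are $K(\pi,1)$-spaces, and comparing the bar complex of the Tate module with a complex built from quadratic functions.

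The proof below computes neither the differential nor the group $\Br T_{\ok}$. By functoriality and Tsen's theorem, the obstruction vanishes after pullback to any torus of dimension at most one, over any extension of $k$. We observe that these pullbacks already detect it. For quasi-trivial tori this is Shapiro's lemma, and for real tori it follows from $H^3(\Z/2,\Z)=0$.

The idea of restricting a Hochschild--Serre differential to curves and applying Tsen's theorem is due to Colliot-Th\'el\`ene and Skorobogatov \cite[Section 2]{CTS13}. They use it on the second page, to show that $\Br X\to(\Br X_{\ok})^{\Gamma_k}$ has finite cokernel for $X$ smooth and projective. The reduction of (ii) to $k=\R$ by class field theory is the one in \cite{Dem}.

\begin{remark*}
Each of the earlier proofs yields something beyond Theorem \ref{Thm1}: an explicit basis in the quasi-trivial case in \cite{Dem}, and the general formula in \cite{PS}. We do not recover these, nor do we decide whether the conclusion of the theorem holds for all tori over all fields.
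\end{remark*}

\medskip
\noindent{\bf Structure of the paper.} Section \ref{Sec2} sets up notation and recalls the obstruction map. Section \ref{Sec3} treats quasi-trivial tori. Section \ref{Sec4} treats real tori and completes the proof of Theorem \ref{Thm1}.

\section{Notation}\label{Sec2}

All fields have characteristic $0$. We write $\ok$ for an algebraic closure of $k$ and put $\Gamma_k=\Gal(\ok/k)$. For an extension $K/k$ we fix a $k$-embedding $\ok\subset\oK$, and $\res_K$ denotes restriction in Galois cohomology along $\Gamma_K\to\Gamma_k$. A \emph{$\Gamma_k$-lattice} is a discrete $\Gamma_k$-module that is free of finite rank over $\Z$. Taking characters is an anti-equivalence from $k$-tori to $\Gamma_k$-lattices. A torus is \emph{quasi-trivial} if its character lattice has a basis permuted by $\Gamma_k$.

Let $T$ be a $k$-torus with character lattice $M$. Since $\ok[T]$ is a ring of Laurent polynomials, we have $\Pic T_{\ok}=0$, and $\ok[T]^*=\ok^*\oplus M$ as $\Gamma_k$-modules. Thus the row $q=1$ of the Hochschild--Serre spectral sequence
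\[
H^p(k,H^q(T_{\ok},\G_m))\Rightarrow H^{p+q}(T,\G_m)
\]
is zero, and the differential $d_T=d_3^{0,2}$ fits into an exact sequence
\begin{equation}\label{EqObs}
\Br T\longrightarrow(\Br T_{\ok})^{\Gamma_k}\xrightarrow{\ d_T\ }H^3(k,\ok^*)\oplus H^3(k,M).
\end{equation}
Theorem \ref{Thm1} therefore asserts that $d_T=0$.

This spectral sequence is the Leray spectral sequence of $T\to\Spec k$, so it is functorial in both $T$ and $k$. Explicitly, let $K/k$ be an extension, $S$ a $K$-torus with character lattice $L$, and $f\colon S\to T_K$ the homomorphism dual to a $\Gamma_K$-equivariant homomorphism $\lambda\colon M\to L$. Then the square
\begin{equation}\label{EqSquare}
\begin{CD}
(\Br T_{\ok})^{\Gamma_k} @>{d_T}>> H^3(k,\ok^*)\oplus H^3(k,M)\\
@V{f^*}VV @VV{\res_K\,\oplus\,\lambda_*\res_K}V\\
(\Br S_{\oK})^{\Gamma_K} @>{d_S}>> H^3(K,\oK^*)\oplus H^3(K,L)
\end{CD}
\end{equation}
commutes.

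\section{Invariant Brauer classes of quasi-trivial tori}\label{Sec3}

\begin{theorem}\label{Thm2}
If $T$ is a quasi-trivial $k$-torus, then $d_T=0$.
\end{theorem}

The proof rests on the following lemma, which holds for every torus.

\begin{lemma}\label{LemTsen}
Let $T$ be a $k$-torus with character lattice $M$, and let $c$ be in the image of $d_T$. Then:
\begin{enumerate}
\item[\rm(a)] $c$ lies in the summand $H^3(k,M)$;
\item[\rm(b)] $\lambda_*\res_Kc=0$ for every extension $K/k$ and every $\Gamma_K$-equivariant homomorphism $\lambda\colon M\to L$ to a $\Gamma_K$-lattice of rank one.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dim S\leq1$, then $S_{\oK}$ is a point or $\G_{m,\oK}$, so $\Br S_{\oK}=0$. Indeed, by Tsen's theorem a smooth curve over an algebraically closed field has trivial Brauer group \cite[Example III.2.22]{EC}. Hence the right vertical map of \eqref{EqSquare} kills $c$. Taking $K=k$ and $L=0$ gives (a), and taking $L$ of rank one gives (b).
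\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Choose a basis of $M$ permuted by $\Gamma_k$, and let $e_1,\ldots,e_s$ represent its orbits. Let $\Gamma_{K_i}$ be the stabilizer of $e_i$, and let $\lambda_i\colon M\to\Z$ be the coefficient of $e_i$, a $\Gamma_{K_i}$-equivariant map. Then $M=\bigoplus_i\Z[\Gamma_k/\Gamma_{K_i}]$, and Shapiro's lemma \cite[I.2.5, Proposition 10]{Serre} says that
\[
(\lambda_{i*}\res_{K_i})_i\colon H^3(k,M)\longrightarrow\bigoplus_{i=1}^sH^3(K_i,\Z)
\]
is an isomorphism. By Lemma \ref{LemTsen}, the image of $d_T$ lies in its kernel.
\end{proof}

\section{Invariant Brauer classes of real tori}\label{Sec4}

\begin{theorem}\label{Thm3}
If $T$ is a torus over $\R$, then $d_T=0$.
\end{theorem}

\begin{proof}
Let $M$ be the character lattice of $T$, and $M^+\subset M$ the sublattice fixed by complex conjugation $\sigma$. The quotient $M/M^+\cong(1-\sigma)M$ is torsion-free and $\sigma$ acts on it by $-1$. Any $\Z$-basis therefore decomposes it as a direct sum of $\Gamma_{\R}$-lattices $L_1,\ldots,L_s$ of rank one. By periodicity of the cohomology of cyclic groups,
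\[
H^3(\R,M^+)\cong H^1(\R,M^+)=\Hom(\Z/2,M^+)=0.
\]
So the map
\[
H^3(\R,M)\longrightarrow H^3(\R,M/M^+)=\bigoplus_{i=1}^sH^3(\R,L_i)
\]
is injective. By Lemma \ref{LemTsen}, the image of $d_T$ lies in its kernel.
\end{proof}

To pass from $\R$ to the other local and global fields, we use three classical theorems of Tate and Poitou.
\begin{enumerate}
\item[(A)] If $k$ is a finite extension of $\Q_p$, then $H^3(k,A)=0$ for every discrete $\Gamma_k$-module $A$ \cite[II.5.3, Proposition 15]{Serre}.
\item[(B)] If $k$ is a number field, then $H^3(k,\Z)=0$ \cite[Corollary I.4.17]{ADT}.
\item[(C)] If $k$ is a number field, then $H^3(k,A)\to\bigoplus_{v\text{ real}}H^3(k_v,A)$ is bijective for every finite $\Gamma_k$-module $A$ \cite[Theorem I.4.10(c)]{ADT}. Taking direct limits, the same holds for every discrete torsion module.
\end{enumerate}
The following variant of (C) for lattices is well known; we include its deduction for completeness.

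\begin{lemma}\label{LemPT}
If $k$ is a number field and $M$ is a $\Gamma_k$-lattice, then $H^3(k,M)\to\bigoplus_{v\ \mathrm{real}}H^3(k_v,M)$ is injective.
\end{lemma}

\begin{proof}
Choose a finite Galois extension $K/k$ such that $\Gamma_K$ acts trivially on $M$, and an exact sequence of lattices $0\to N\to P\to M\to0$ with $P=\Z[\Gal(K/k)]^r$. By Shapiro's lemma and (B), we have $H^3(k,P)=H^3(K,\Z)^r=0$. As $N\otimes\Q$ has no higher cohomology, the connecting maps give
\[
H^3(k,M)\hookrightarrow H^4(k,N)\cong H^3(k,N\otimes\Q/\Z).
\]
Connecting maps commute with restriction to $k_v$, so the claim follows from (C) for $A=N\otimes\Q/\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By \eqref{EqObs}, we must show that $d_T=0$. Case (i) is Theorem \ref{Thm2}.

In case (ii), the field $k$ is $\C$, $\R$, a finite extension of $\Q_p$, or a number field. The target of $d_T$ is zero for $\C$, and also for $p$-adic fields by (A). The case of $\R$ is Theorem \ref{Thm3}. Finally, let $k$ be a number field and let $c$ be in the image of $d_T$. By Lemma \ref{LemTsen}(a), $c\in H^3(k,M)$. For each real place $v$, the square \eqref{EqSquare} with $S=T_{k_v}$ shows that $\res_{k_v}c$ is in the image of $d_{T_{k_v}}$, which is zero by Theorem \ref{Thm3}. Hence $c=0$ by Lemma \ref{LemPT}.
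\end{proof}

\begin{thebibliography}{9}

\bibitem{CTS13}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov.
\newblock Descente galoisienne sur le groupe de Brauer.
\newblock {\em J. reine angew. Math.}, 682:141--165, 2013.
\newblock Preprint version: {\em Sur le groupe de Brauer transcendant}, arXiv:1106.6312.

\bibitem{CTS21}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov.
\newblock {\em The Brauer--Grothendieck group}.
\newblock Springer, Cham, 2021.

\bibitem{Dem}
J.~Demeio.
\newblock The Brauer group of tori.
\newblock arXiv:2410.20616, 2024.

\bibitem{EC}
J.~S. Milne.
\newblock {\em \'Etale cohomology}.
\newblock Princeton University Press, 1980.

\bibitem{ADT}
J.~S. Milne.
\newblock {\em Arithmetic duality theorems}.
\newblock BookSurge, second edition, 2006.

\bibitem{PS}
A.~Petrov and A.~Skorobogatov.
\newblock On spectral sequences for semiabelian varieties over non-closed fields.
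\newblock arXiv:2411.15353, 2024.

\bibitem{Serre}
J.-P. Serre.
\newblock {\em Galois cohomology}.
\newblock Springer, Berlin, 1997.

\end{thebibliography}

\end{document}
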